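\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,lmodern}
\usepackage[english]{babel}

\def\F{\operatorname{Conf}}
\def\TC{\operatorname{TC}}
\def\cat{\operatorname{cat}}
\def\dist{\operatorname{dist}}
\def\pr{\operatorname{pr}}
\def\aug{\mathfrak{a}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{The stable topological complexity of no-$k$-equal configuration spaces on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\F^k(G,n)$ be the space of $n$ labelled particles on a connected graph $G$ having no $k$-fold collision. Suppose that $G$ has $m\geq1$ vertices of degree at least three, and let $\tau$ be the least number of vertices meeting all cycles of $G$. We prove that, for every $k\geq3$ and all large $n$, the Lusternik--Schnirelmann category of $\F^k(G,n)$ is $m+(k-2)\tau$, and its $r$-th sequential topological complexity is $r(m+(k-2)\tau)$. This extends Farber's conjecture, proved by Knudsen for $k=2$, to all $k$. For trees we determine these invariants for every $n$.
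\end{abstract}

\section{Introduction and main result}

For a space $X$ and an integer $k\geq2$, the \emph{no-$k$-equal configuration space}
$$\F^k(X,n)=\{(x_1,\ldots,x_n)\in X^n\colon \text{no $k$ of the $x_i$ are equal}\}$$
describes $n$ labelled particles on $X$, of which up to $k-1$ may share a position. The case $k=2$ is the classical configuration space. When $X=G$ is a graph, these are the state spaces of agents travelling along a network, and a basic question is how difficult it is to plan their motion.

\smallskip
That difficulty is measured by Farber's topological complexity \cite{Fa03} and its sequential versions \cite{Ru10}. For a path-connected space $X$ and $r\geq2$, $\TC_r(X)$ is the least $t$ such that $X^r$ is covered by $t+1$ open sets on each of which the $r$ projections to $X$ are homotopic. We write $\TC_1(X)$ for the reduced Lusternik--Schnirelmann category $\cat(X)$. Farber conjectured in \cite{Fa05}, for $r=2$, that a connected graph with $m\geq2$ vertices of degree at least three has
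\begin{equation}\label{farber}
\TC_r(\F^2(G,n))=rm\qquad\text{for $n\geq 2m$,}
\end{equation}
and he proved this for trees. After further cases were settled in \cite{AGH,LR}, Knudsen \cite{Kn} established (\ref{farber}) for all graphs and all $r$.

\smallskip
Much less is known for $k\geq3$. Gonz\'alez, Le\'on-Medina and Roque \cite{GLR} solved the problem for the interval, where the category is $\lfloor n/k\rfloor$ (see \cite{GL} for Euclidean spaces), and pointed to graphs as the natural setting for applications to digital microfluidics. For general graphs, Chettih \cite{Ch} gave a discrete model for the homology of $\F^k(G,n)$. Alvarado-Gardu\~no and Gonz\'alez \cite{AG} then extended Abrams' theorem \cite{Ab} by showing that the discrete model has the correct homotopy type. To our knowledge, the category and the topological complexity for large $n$ have not been computed for any graph with a vertex of degree at least three.

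\smallskip
Our main result (Theorem \ref{main} below) computes them for all such graphs. In contrast with the interval, the answer is eventually independent of $n$. In contrast with (\ref{farber}), it depends on the global structure of the graph.

\begin{definition}
Let $G$ be a finite graph, with loops and multiple edges allowed. A \emph{branch vertex} is a vertex of degree at least three, and a \emph{cycle} is a subgraph homeomorphic to a circle. We write $m(G)$ for the number of branch vertices and $\kappa(G)$ for the number of cycles. The \emph{feedback vertex number} $\tau(G)$ is the least size of a set of vertices meeting every cycle.
\end{definition}

\begin{theorem}[Farber's formula for no-$k$-equal configuration spaces]\label{main}
Let $G$ be a finite connected graph with $m(G)\geq1$, let $k\geq3$ and $r\geq1$, and set
$$c=m(G)+(k-2)\,\tau(G).$$
Then $\TC_r(\F^k(G,n))\leq rc$ for every $n$, and
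$$\TC_r(\F^k(G,n))=rc\qquad\text{for $n\geq r\,\big(k\,m(G)+c\,\kappa(G)\big)$.}$$
\end{theorem}

For instance, $c=k$ for the theta graph, and $c=s+(k-2)(s-2)$ for the complete graph on $s\geq4$ vertices. Doubling every edge of a simple graph turns its vertex cover number into a feedback vertex number. Hence, by \cite{Ka}, computing the stable value of $\TC_r$ from $G$ is NP-hard for each fixed $k\geq3$, whereas for $k=2$ it amounts to counting vertices.

We do not claim that the range of $n$ in Theorem \ref{main} is optimal. For trees we obtain the complete answer.

\begin{theorem}\label{trees}
Let $G$ be a finite tree with $m(G)\geq1$. For all $k\geq3$, $r\geq1$ and $n\geq1$,
$$\TC_r(\F^k(G,n))=r\cdot\min\{m(G),\lfloor n/k\rfloor\}.$$
\end{theorem}

The proof of (\ref{farber}) rests on two facts: $\F^2(G,n)$ is aspherical \cite{Ab}, and it has homotopy dimension at most $m$ \cite{Sw}. Neither is available for $k\geq3$. Our upper bound comes instead from a contraction theorem, which shows that collisions along edges can be undone at a branch vertex. For the lower bound we let many particles run around each cycle of $G$, and prove that a certain relative cup product with local coefficients survives the removal of the $k$-fold collisions. The number $\tau(G)$ enters because fewer than $\tau(G)$ collisions always leave some cycle untouched. A Hopf invariant construction at the branch vertices then converts the relative product into a bound for the category.

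\section{Reduction to two key results}

From now on $k\geq3$, and $G$ is a finite connected graph with a branch vertex, equipped with a length metric. We abbreviate $m=m(G)$, $\kappa=\kappa(G)$ and $\tau=\tau(G)$. Removing the vertices of degree other than two splits $G$ into open intervals, which we call \emph{open edges}. A cycle meeting an open edge contains its closure. So $\tau$ is the least number of \emph{points} of $G$ meeting every cycle, and these points can be taken to be branch vertices.

We write $\F^k(G,J)$ when the particles are labelled by a finite set $J$. Polyhedra are compact, and ``null-homotopic'' means homotopic to a constant map. Unless stated otherwise, coefficients are local systems of rational vector spaces, possibly of infinite dimension, and a local system and its pullbacks share the same name.

\begin{definition}
A map $f\colon Q\to\F^k(G,n)$ is \emph{sparse} if no configuration in its image has more than $k-2$ particles at a branch vertex. It is \emph{unwound} if each coordinate $f_i\colon Q\to G$ is null-homotopic.
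\end{definition}

\begin{theorem}[Contraction]\label{contraction}
Every sparse unwound map from a polyhedron to $\F^k(G,n)$ is null-homotopic.
\end{theorem}

Any configuration can be moved off the branch vertices. So the case of a two-point polyhedron shows that $\F^k(G,n)$ is path-connected.

The second key result uses a form of category weight \cite{FH,Ru99}.

\begin{definition}
Let $f\colon E\to X$ be a map. A class $x\in H^*(E;M)$ is \emph{$f$-weighted} if $g^*x=0$ for every map $g\colon U\to E$ such that $fg$ is null-homotopic.
\end{definition}

\begin{theorem}[Test map]\label{test}
Let $n_1=km+c\kappa$ and $n\geq n_1$. There are a finite cell complex $E$ and a map $f\colon E\to\F^k(G,n)$ with the following properties.
\begin{itemize}
\item[(a)] The last $n-n_1$ coordinates of $f$ are constant.
\item[(b)] If $f'\colon E\to\F^k(G,n_1)$ records the first $n_1$ coordinates, then there are $f'$-weighted classes $x_1,\ldots,x_c$ with $x_1\cdots x_c\neq0$.
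\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=\F^k(G,n)$.

\smallskip\noindent\textbf{Upper bound.} Since $\TC_r(X)\leq\cat(X^r)\leq r\cat(X)$ (see \cite{BGRT}), it suffices to show $\cat(X)\leq c$. Choose a polyhedron $X_0\subseteq X$ whose inclusion is a homotopy equivalence, for instance the discrete model of \cite{AG}. Scale the metric so that the closed unit balls around the branch vertices are disjoint stars with legs of length one.

For a branch vertex $v$ and $x\in X$, let $\rho^v_j(x)$ be the $j$-th smallest of the numbers $\min\{1,\dist(x_i,v)\}$. Put $\rho^v_0=0$, and $\rho^v_j=1$ for $j>n$. Then $\rho^v_k>0$ on $X$, and the functions
$$t^v_j=(\rho^v_{j+1}-\rho^v_j)/\rho^v_k\qquad(0\leq j\leq k-1)$$
form a partition of unity. Let $F$ be a set of $\tau$ branch vertices meeting every cycle. We use $(t_0^v,\ldots,t^v_{k-1})$ as barycentric coordinates when $v\in F$, and $(t^v_{k-1},1-t^v_{k-1})$ when $v\notin F$. This gives a map
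$$X_0\longrightarrow(\Delta^{k-1})^\tau\times(\Delta^1)^{m-\tau}$$
to a polyhedron of dimension $c$.

The target is covered by the open sets on which one chosen coordinate in each factor is positive. This cover has a finite open refinement made of $c+1$ families of pairwise disjoint sets: in the barycentric subdivision of a fine triangulation, group the open stars of barycenters by dimension. Pulling back and shrinking, we cover $X_0$ by the interiors of $c+1$ subpolyhedra such that, on each component $Q$ of each of them, one coordinate for each $v$ is positive throughout. It remains to show that $Q\hookrightarrow X$ is null-homotopic.

Suppose the positive coordinate for $v$ is $t^v_j$. The ball around $v$ of radius $\rho=(\rho_j^v+\rho^v_{j+1})/2$ then contains exactly $j\leq k-1$ particles and has none on its boundary, so their labels are constant on $Q$. Move them along geodesics to the point at distance $\rho/2$ from $v$ on a fixed leg. This is a homotopy in $X$ that vacates $v$. The other possibility is that $v\notin F$ and $1-t^v_{k-1}>0$. Then $\rho^v_{k-1}>0$, so at most $k-2$ particles lie at $v$.

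Thus $Q\hookrightarrow X$ is homotopic to a sparse map whose coordinates avoid $F$. As $G-F$ contains no cycle, this map is unwound, and Theorem \ref{contraction} applies.

\smallskip\noindent\textbf{Lower bound.} Let $n\geq rn_1$. Recall that a product of $t$ classes vanishes if the space is covered by $t$ open sets on each of which all the classes vanish. For $r=1$, the classes $x_a$ vanish on $f^{-1}(U)$ whenever $U\hookrightarrow X$ is null-homotopic, so $\cat(X)\geq c$.

For $r\geq2$, choose $r$ disjoint ordered sets of $n_1$ labels, with forgetful maps $\Phi_j\colon X\to\F^k(G,n_1)$. Relabelling $f$ gives maps $f^1,\ldots,f^r\colon E\to X$ such that $\Phi_jf^j=f'$, while $\Phi_jf^l$ is constant for $l\neq j$. Let $U\subseteq X^r$ be an open set on which the projections are homotopic, and let $U'\subseteq E^r$ be its preimage under $f^1\times\cdots\times f^r$. On $U'$ we have, for $l\neq j$,
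$$f'\pr_j=\Phi_jf^j\pr_j\simeq\Phi_jf^l\pr_l=\text{constant}.$$
So all the $rc$ classes $\pr_j^*x_a$ vanish on $U'$. Their product is non-zero by the K\"unneth formula. Hence $\TC_r(X)\geq rc$.
\end{proof}

\section{Tripods}

We collect three local constructions. A \emph{tripod} $T$ is the union of a center $v$ and three open legs $T_0,T_1,T_2$ issuing from it.

\begin{lemma}\label{routing}
Every map from a compact space to $\F^k(T_0,k)$ is null-homotopic in $\F^k(T,k)$.
\end{lemma}
\begin{proof}
Identify both $T_1\cup\{v\}\cup T_0$ and $T_2\cup\{v\}\cup T_0$ with $\mathbb{R}$, using the same identification of $T_0$ with $(0,\infty)$. Subtract $s\geq0$ from all $k$ coordinates, placing the first particle on the first line and the others on the second. The coordinates never become all equal, so no $k$-fold collision occurs. For large $s$ the image lies in the contractible set $T_1\times T_2^{k-1}\subseteq\F^k(T,k)$.
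\end{proof}

Next, let $\ell_1,\ldots,\ell_k\colon[-1,1]\to T$ be geodesics of a common speed with $\ell_i(0)=v$. We take $\ell_1$ to run from $T_1$ to $T_0$, $\ell_2$ from $T_2$ to $T_1$, and all the others from $T_2$ to $T_0$. As $k\geq3$, their only common point is $v$. So their product restricts to a map
$$g\colon S^{k-1}\cong\partial[-1,1]^k\longrightarrow\F^k(T,k),$$
which we call the \emph{star sphere}.

Suppose $T$ lies in a tree $\Gamma$, possibly infinite. Let $\varphi_i\colon\Gamma\to\mathbb{R}$ be the distance to $v$, taken with a plus sign on the component of $\Gamma-\{v\}$ containing $\ell_i(1)$ and with a minus sign elsewhere. Normalizing the non-zero vector $(\varphi_1(x_1),\ldots,\varphi_k(x_k))$ defines a map
$$\varphi\colon\F^k(\Gamma,k)\longrightarrow S^{k-1}.$$
Each $\varphi_i\ell_i$ is multiplication by a positive constant, so $\varphi g$ has degree one. Moreover, for the pole $o=(0,\ldots,0,1)$,
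\begin{equation}\label{pole}
\varphi(x)=o\quad\Longrightarrow\quad x_1=\cdots=x_{k-1}=v.
\end{equation}

The last construction inserts new particles near a branch vertex. For $k=2$, compare the homotopy section in \cite[Proposition 5.6]{LR}.

\begin{lemma}[Insertion]\label{insertion}
Let $B$ be a small closed ball around a branch vertex $v$. Let $\mathcal{K}\subseteq\F^k(G,J)$ consist of the configurations with at most $k-1$ particles in $B$, and let $I$ be a set of $k$ new labels. There are a configuration $\mathbf{p}\in B^I$ and a map $\sigma\colon\mathcal{K}\to\F^k(G,J\sqcup I)$ such that:
\begin{itemize}
\item[(a)] old particles outside $B$ are not moved, and old particles in $B$ stay in $B$;
\item[(b)] the new particles lie in $B$ and are pairwise distinct;
\item[(c)] $\sigma(y)=(y,\mathbf{p})$ if $y$ has no particle in $B$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the radius of $B$ as $20k\delta$, and parametrize two of its legs together by signed distance to $v$. For $a\in I=\{1,\ldots,k\}$, put $\mathbf{p}_a=10a\delta$ and $A_a=[\mathbf{p}_a-\delta,\mathbf{p}_a+\delta]$. For $S\subseteq J$ with $|S|=k-1$, let $\mathcal{K}_{S,a}$ be the set of $y\in\mathcal{K}$ whose $S$-coordinates $y_S$ lie in the cube $A_a^S$. These closed sets are pairwise disjoint, and on $\mathcal{K}_{S,a}$ the only old particles in $B$ are those of $S$. Outside these sets put $\sigma(y)=(y,\mathbf{p})$.

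Let $\mathcal{D}\subseteq\F^k(B,S\sqcup I)$ be the subspace where the new particles are pairwise distinct. The map $\partial(A_a^S)\to\mathcal{D}$ given by $y_S\mapsto(y_S,\mathbf{p})$ is null-homotopic. Indeed, translate all its particles by $-(10a-2)\delta$. The $k$ particles of $S\cup\{a\}$ then lie in $[\delta,3\delta]$, and the others are at distance at least $8\delta$ from $v$. Now apply Lemma \ref{routing} in a tripod of radius $4\delta$. The map therefore extends over $A_a^S$, and we use the extension to define $\sigma$ on $\mathcal{K}_{S,a}$.
\end{proof}

\section{The contraction}

\begin{proof}[Proof of Theorem \ref{contraction}]
We use induction on $n$, for all connected graphs with a branch vertex at once. Put $X=\F^k(G,n)$. If $n<k$, then $X=G^n$ and there is nothing to prove. Let $f\colon Q\to X$ be sparse and unwound. After shrinking the pendant edges by an isotopy, we may assume that no particle visits a vertex of degree one.

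By compactness, some neighborhood of a fixed branch vertex contains at most $k-2$ particles of each configuration in $f(Q)$. Choose distinct non-vertex points $p_1,\ldots,p_n$ in that neighborhood. Then
$$f^{(i)}=(p_1,\ldots,p_i,f_{i+1},\ldots,f_n)\qquad(0\leq i\leq n)$$
are sparse unwound maps to $X$. It suffices to show that $f^{(i-1)}\simeq f^{(i)}$ in $X$. Choose a homotopy $H\colon Q\times[0,1]\to G^n$ between them that changes only the $i$-th coordinate and avoids the vertices of degree one. We modify $H$ near its collisions.

\smallskip\noindent\textbf{Isolating the collisions.} Suppose $H(z)\notin X$. The particles other than $i$ have no $k$-fold collision, and at most $k-2$ of them lie at any branch vertex. So $H(z)$ has a single $k$-fold collision, which involves a set $I\ni i$ of exactly $k$ labels and takes place in an open edge $e$. The sets $Z_{I,e}$ of such $z$ are compact, pairwise disjoint, and disjoint from $Q\times\{0,1\}$. Choose small disjoint polyhedral neighborhoods of them missing $Q\times\{0,1\}$. Let $R$ be a component of the neighborhood of $Z_{I,e}$.

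Identify $e$ with $\mathbb{R}$ so that the end $+\infty$ is a branch vertex $w$. If the neighborhood is small enough, there is $\delta>0$ such that, for every $z\in R$:
\begin{itemize}
\item the $I$-coordinates of $H(z)$ lie in $e$ and have the form $\mu(z)+y(z)$, where $\mu(z)$ is their mean and $\|y(z)\|\leq\delta$;
\item no other coordinate of $H(z)$ lies in $[\mu(z)-2\delta,\mu(z)+2\delta]$.
\end{itemize}
Take $0<\varepsilon\leq\delta$ such that $\|y(z)\|>\varepsilon$ on the frontier of $R$. Let $D$ be the closed ball of radius $\varepsilon$ in the sum-zero hyperplane of $\mathbb{R}^I$. Define
$$\Psi\colon R\times\partial D\longrightarrow X$$
by letting $\Psi(z,y)$ be $H(z)$ with its $I$-coordinates replaced by $\mu(z)+y$.

Suppose that $\Psi$ extends to a map $R\times D\to X$. We can then replace $H(z)$ by $\Psi(z,y(z))$ wherever $z\in R$ and $\|y(z)\|\leq\varepsilon$. Doing so for every $R$ gives the required homotopy in $X$. By the homotopy extension property, it is therefore enough to deform $\Psi$ to a map that does not depend on $y$.

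\smallskip\noindent\textbf{Undoing a collision.} Translations of $e$ extend by the identity to homeomorphisms of $G$. Translating all particles in $e$ by $-s\mu(z)$ for $0\leq s\leq1$, we may assume $\mu=0$. The particles outside $I$ now lie in $G-(-2\delta,2\delta)$. Let $G'$ be the component of this graph containing $w$. It is connected and has $w$ as a branch vertex.

Since $R$ is connected, the set $J$ of labels of the particles in $G'$ is constant, and we obtain a sparse map $R\to\F^k(G',J)$. This map is unwound because $\pi_1(G')\to\pi_1(G)$ is injective and $G'$ is aspherical. Let $T$ be a tripod centered at $w$ with $T_0=(-2\delta,\infty)$ and two short legs. As $|J|<n$, the inductive hypothesis deforms the particles of $J$, within $G'$, to a constant configuration. By path-connectedness we may take that configuration to be disjoint from $T$.

Now $T$ contains only the particles of $I$, placed by the inclusion $\partial D\subseteq\F^k(T_0,k)$. Lemma \ref{routing} deforms this inclusion to a constant inside $T$. The resulting map does not depend on $y$.
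\end{proof}

\section{The collision lattice}

Let $\Pi_{J,k}$ be the lattice of partitions of $J$ whose parts have size $1$ or at least $k$, ordered by refinement, with least element $\hat0$. The parts of size at least $k$ are called \emph{blocks}. For $\pi\in\Pi_{J,k}$, let $b(\pi)$ be the number of blocks, and set
$$h(\pi)=\sum_{I\text{ block of }\pi}(|I|-k+1).$$
Creating a block, adding a singleton to a block and merging blocks all increase $h$. So a chain $\hat0<\pi_1<\cdots<\pi_s=\pi$ has $s\leq h(\pi)$.

Let $\Delta_\pi\subseteq G^J$ consist of the tuples that are constant on each part of $\pi$. Then $\Delta_\pi\cap\Delta_{\pi'}=\Delta_{\pi\vee\pi'}$, and $\F^k(G,J)$ is the complement of the union of the $\Delta_\pi$ with $\pi>\hat0$.

For a subpolyhedron $A$ of a polyhedron $P$, write $H^*_A(P;M)=H^*(P,P-A;M)$. We triangulate $P$ so that all subpolyhedra under consideration are subcomplexes. The simplices $\sigma_0<\cdots<\sigma_p$ of the barycentric subdivision with $\sigma_0\not\subseteq A$ form a subcomplex $P\ominus A$, which is a deformation retract of $P-A$ \cite[Lemma 70.1]{Mu}. So the simplicial cochains vanishing on $P\ominus A$ form a complex $C^*_A$ computing $H^*_A(P;M)$, and $C^*_A\subseteq C^*_{A'}$ when $A\subseteq A'$.

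Consider a family $\mathcal{A}=(A_\pi)_{\pi>\hat0}$ of subpolyhedra that is \emph{decreasing}, meaning that $A_{\pi'}\subseteq A_\pi$ for $\pi\leq\pi'$. Let $\mathcal{T}(\mathcal{A})$ be the total complex of
$$\bigoplus_{s\geq1}\ \bigoplus_{\hat0<\pi_1<\cdots<\pi_s}C^p_{A_{\pi_s}},$$
where the displayed summand has degree $p-s+1$, and the second differential is the alternating sum of the deletions of one $\pi_j$. Summing the terms with $s=1$ gives a map $\mathcal{T}(\mathcal{A})\to C^*_{\bigcup A_\pi}$, natural for inclusions of families. The next lemma is a version of a standard tool for arrangements \cite{GM,ZZ}. It holds over any field.

\begin{lemma}\label{lattice}
\begin{itemize}
\item[(a)] If $A_\pi\cap A_{\pi'}=A_{\pi\vee\pi'}$ for all $\pi,\pi'$, then $H^*(\mathcal{T}(\mathcal{A}))\to H^*_{\bigcup A_\pi}(P;M)$ is an isomorphism.
\item[(b)] If $\mathcal{A}$ is any decreasing family and $H^i(\mathcal{T}(\mathcal{A}))\neq0$, then there are $\pi>\hat0$ and $s$ with
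$$H^{i+s-1}_{A_\pi}(P;M)\neq0\qquad\text{and}\qquad\widetilde H_{s-2}(\hat0,\pi)\neq0.$$
Here $(\hat0,\pi)$ is the order complex of the open interval. In particular $1\leq s\leq h(\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The second differential preserves the decomposition of cochains by simplices $\sigma_0<\cdots<\sigma_p$. If $\sigma_0\subseteq\bigcup A_\pi$, then the partitions $\pi$ with $\sigma_0\subseteq A_\pi$ form a poset with a largest element. The part of the double complex belonging to the simplex is the chain complex of this contractible poset, and the assertion follows.

(b) Filter by $h(\pi_s)$. The associated graded complex is the sum over $\pi$ of $C^*_{A_\pi}$ tensored with the augmented chain complex of $(\hat0,\pi)$, in which $\pi_1<\cdots<\pi_{s-1}$ has dimension $s-2$.
\end{proof}

\section{The torus}

We now start the proof of Theorem \ref{test}. For each cycle $C$ of $G$, take $c$ labels, called the \emph{runners} of $C$, and put $C_i=C$ for each of them. Take also $n-n_1$ \emph{parked} labels, for which the $C_i$ are distinct points of $G$, none of them a branch vertex. Let $J$ be the set of all these labels, and put
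$$P=\prod_{i\in J}C_i\subseteq G^J\qquad\text{and}\qquad Y=P\cap\F^k(G,J).$$
Thus $P$ is a torus of dimension $N=c\kappa$. Let $V$ be the set of branch vertices that lie on a cycle. For $v\in V$, let $\Sigma_v\subseteq P$ consist of the tuples having a particle at $v$. Set
$$\Sigma=\bigcap_{v\in V}\Sigma_v,\qquad d=(k-2)\tau,\qquad q=d+|V|\leq c.$$

For a set $L$ of runners, the projection $\pi_1(P)\to\mathbb{Z}^L$ turns the augmentation sequence
\begin{equation}\label{augmentation}
0\longrightarrow\aug_L\longrightarrow\mathbb{Q}[\mathbb{Z}^L]\longrightarrow\mathbb{Q}\longrightarrow0
\end{equation}
into a sequence of local systems. The coboundary of $1\in H^0(P;\mathbb{Q})$ is the Berstein class $\beta_L\in H^1(P;\aug_L)$ of \cite{Be}. When $L$ consists of all runners, we simply write $\aug$ and $\beta$.

For $v\in V$, let $L_v$ be the set of runners $i$ with $v\in C_i$, and put
$$\aug_v=\aug_{L_v},\qquad P_v=\prod_{i\in L_v}C_i,\qquad O_v=\prod_{i\in L_v}(C_i-\{v\}).$$
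As $O_v$ is contractible, the Berstein class of $P_v$ lifts to a class $\beta_v\in H^1(P_v,O_v;\aug_v)$. Its pullback, also denoted by $\beta_v$, lies in $H^1_{\Sigma_v}(P;\aug_v)$. We obtain a class
$$\zeta=\beta^d\prod_{v\in V}\beta_v\in H^q_\Sigma(P;M),\qquad\text{where}\quad M=\aug^{\otimes d}\otimes\bigotimes_{v\in V}\aug_v.$$
(If $G$ is a tree, then $P=Y=\Sigma$ is a point and $\zeta=1$.) The goal of this section is:

\begin{proposition}\label{survival}
The restriction of $\zeta$ to $H^q(Y,Y-\Sigma;M)$ is non-zero.
\end{proposition}

We need a vanishing statement. Call a cycle \emph{free} for a subpolyhedron $A\subseteq P$ if membership in $A$ does not depend on the positions of the runners of that cycle.

\begin{lemma}\label{shifting}
Let $A\subseteq P$ have dimension at most $N-a$. Let $0\leq t\leq c$, and let $L_1,\ldots,L_t$ be sets of runners, each containing all the runners of some cycle that is free for $A$. Then, for every local system $M'$,
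$$H^p_A(P;\aug_{L_1}\otimes\cdots\otimes\aug_{L_t}\otimes M')=0\qquad\text{for $p<a+t$.}$$
\end{lemma}
\begin{proof}
Duality in the closed oriented manifold $P$ gives $H^p_A(P;-)\cong H_{N-p}(A;-)$, which settles the case $t=0$.

For $t>0$, put $M''=\aug_{L_2}\otimes\cdots\otimes\aug_{L_t}\otimes M'$. Write $A=A_0\times C^c$, where $C$ is a free cycle whose runners lie in $L_1$, so that $\dim A_0\leq N-a-c$. Over the group algebra of $\pi_1(C^c)$, the module $\mathbb{Q}[\mathbb{Z}^{L_1}]$ is free, and hence so is $\mathbb{Q}[\mathbb{Z}^{L_1}]\otimes M''$. The homology of $C^c$ with these coefficients is therefore concentrated in degree zero. The spectral sequence of $A\to A_0$ and duality give
$$H^p_A(P;\mathbb{Q}[\mathbb{Z}^{L_1}]\otimes M'')=0\qquad\text{for $p<a+c$.}$$
By induction, $H^{p-1}_A(P;M'')=0$ for $p<a+t$. The result follows from the long exact sequence obtained by tensoring (\ref{augmentation}) with $M''$.
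\end{proof}

\begin{proof}[Proof of Proposition \ref{survival}]
Assume that $G$ has a cycle. We first check that $\zeta$ has non-zero image in $H^q(P;M)$. For $i\in L$, the $i$-th coordinate of $\aug_L\to\aug_L/\aug_L^2\cong\mathbb{Q}^L$ is a map of local systems $\aug_L\to\mathbb{Q}$. It sends $\beta_L$, up to sign, to the generator of $H^1(C_i;\mathbb{Q})$. Each cycle has $c\geq q$ runners, so we can assign distinct runners to the $q$ factors of $\zeta$. The resulting map $M\to\mathbb{Q}$ sends $\zeta$ to a product of $q$ distinct generators of $H^1(P;\mathbb{Q})$, which is non-zero.

By excision there is an exact sequence
$$H^q_{\Sigma-Y}(P;M)\longrightarrow H^q_\Sigma(P;M)\longrightarrow H^q(Y,Y-\Sigma;M).$$
It therefore suffices to prove that
\begin{equation}\label{zeromap}
H^q_{\Sigma-Y}(P;M)\longrightarrow H^q(P;M)\quad\text{is the zero map.}
\end{equation}

The set $\Sigma-Y$ is the union of the family $\mathcal{A}$ given by $A_\pi=\Sigma\cap\Delta_\pi$, to which Lemma \ref{lattice}(a) applies. We enlarge this family. Call a cycle \emph{$\pi$-free} if all its runners are singletons of $\pi$. Let $V_\pi\subseteq V$ be the set of vertices lying on no $\pi$-free cycle, and put
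$$A'_\pi=P\cap\Delta_\pi\cap\bigcap_{v\in V_\pi}\Sigma_v\ \supseteq\ A_\pi.$$
Since $V_\pi$ grows with $\pi$, the family $\mathcal{A}'=(A'_\pi)$ is decreasing. So the map in (\ref{zeromap}) factors through $H^q(\mathcal{T}(\mathcal{A}'))$. By Lemma \ref{lattice}(b), this group vanishes once we show that
\begin{equation}\label{vanishing}
H^p_{A'_\pi}(P;M)=0\qquad\text{for $p<q+h(\pi)$.}
\end{equation}

We may assume $A'_\pi\neq\varnothing$. Then each part of $\pi$ contains at most one parked label. So the number of parts containing none is
$$N-\sum_{I\text{ block of }\pi}(|I|-1)=N-h(\pi)-(k-2)\,b(\pi).$$
On $P\cap\Delta_\pi$, each of these parts moves in a set of dimension at most one, and the other parts are fixed away from the branch vertices. On $A'_\pi$, in addition, $|V_\pi|$ distinct parts sit at the vertices of $V_\pi$. Hence $\dim A'_\pi\leq N-a$, where
$$a=h(\pi)+(k-2)\,b(\pi)+|V_\pi|.$$

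\smallskip\noindent\textbf{Case 1: no cycle is $\pi$-free.} Then $V_\pi=V$, and every cycle has a runner in a block. At any point of $A'_\pi$, the positions of the blocks therefore meet every cycle, so $b(\pi)\geq\tau$. Thus $a\geq h(\pi)+q$, and (\ref{vanishing}) follows from Lemma \ref{shifting} with $t=0$.

\smallskip\noindent\textbf{Case 2: some cycle is $\pi$-free.} The runners of a $\pi$-free cycle lie in no block and never visit $V_\pi$, so such a cycle is free for $A'_\pi$. Lemma \ref{shifting} then applies to the $d$ factors $\aug$ of $M$ together with the factors $\aug_v$ for $v\in V-V_\pi$. Their number is $t=q-|V_\pi|\leq c$, and $a+t\geq h(\pi)+q$. This gives (\ref{vanishing}).
\end{proof}

\section{Construction of the test map}

We keep the notation of the previous section. Let $V'$ be the set of branch vertices lying on no cycle. Put
$$K=P\ominus(P-Y),\qquad K_v=K\cap(P\ominus\Sigma_v)\quad(v\in V),\qquad\partial K=\bigcup_{v\in V}K_v.$$
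Then $K$ and $\partial K$ are deformation retracts of $Y$ and $Y-\Sigma$, respectively. So Proposition \ref{survival} says that
\begin{equation}\label{onK}
0\neq\zeta\in H^q(K,\partial K;M).
\end{equation}
For $v\in V'$, set $K_v=K$. By compactness, there are disjoint closed balls $B_v$ of a small radius $\varepsilon$ around the branch vertices such that no parked particle lies in any $B_v$, each $y\in K$ has at most $k-1$ particles in $B_v$, and each $y\in K_v$ has none there.

For each branch vertex $v$, take a set $I_v$ of $k$ new labels, with the configuration $\mathbf{p}_v$ of Lemma \ref{insertion}. The runners and the new labels will be the first $n_1$ labels. Let $D$ be a $(k-1)$-disc. Since $\F^k(B_v,I_v)$ is path-connected, the star sphere at $v$ is represented by a map
$$g_v\colon(D,\partial D)\longrightarrow(\F^k(B_v,I_v),\mathbf{p}_v).$$

\begin{definition}
Let $E=E_0\times(D/\partial D)^{V'}$, where
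$$E_0=\{(y,t)\in K\times D^V\colon\text{for each $v\in V$, $y\in K_v$ or $t_v\in\partial D$}\}.$$
The \emph{test map} $f\colon E\to\F^k(G,n)$ takes $(y,t)$ to the following configuration. First apply Lemma \ref{insertion} to $y$ at every branch vertex. Then, for each $v$ with $y\in K_v$, replace $\mathbf{p}_v$ by $g_v(t_v)$.
\end{definition}

The map $f$ is continuous because $g_v(\partial D)=\mathbf{p}_v$, and it satisfies part (a) of Theorem \ref{test}. To obtain weighted classes we use the spaces
$$Z_v=\{(z,s)\in P_v\times S^{k-1}\colon z\in O_v\text{ or }s\neq o\}\qquad(v\in V),$$
which are path-connected thickenings of $P_v\vee S^{k-1}$. Writing $y_v$ for the projection of $y$ to $P_v$, we have maps
$$\theta_v\colon E\longrightarrow Z_v,\qquad\theta_v(y,t)=(y_v,\varphi g_v(t_v)).$$
For $v\in V'$, define $\theta_v\colon E\to S^{k-1}$ by $\theta_v(y,t)=\varphi g_v(t_v)$. Finally, let $\theta\colon E\to P$ be given by $\theta(y,t)=y$.

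\begin{lemma}\label{factoring}
If $u\colon U\to E$ is a map such that $f'u$ is null-homotopic, then $\theta u$ and all the $\theta_vu$ are null-homotopic.
\end{lemma}
\begin{proof}
For a runner $i$, let $\widehat G_i$ be the covering of $G$ associated with $\pi_1(C_i)$. It consists of $C_i$ with trees attached at branch vertices. Orient $C_i$, and define a retraction $\widehat G_i\to C_i$ as follows: a point at distance $s$ from $v$ in a tree attached at $v$ goes to the point of $C_i$ lying $\min\{s,\varepsilon\}$ ahead of $v$. A branch vertex on $C_i$ is then its own only preimage. For $i\in I_v$, let $\widehat G_i$ be the universal cover of $G$, and fix one lift of $B_v$ for all the labels in $I_v$.

Let $\widehat X$ be the preimage of $\F^k(G,n_1)$ in $\prod\widehat G_i$. It is a covering space, and $f'$ has a lift $\widehat f\colon E\to\widehat X$. In this lift the particles of $I_v$ lie in the chosen lift of $B_v$, and a runner $i$ lies on $C_i$ or in the lift of some $B_v$ centered on $C_i$.

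The retractions define a map $\psi\colon\widehat X\to P$, with projections $\psi_v$ to $P_v$. Applying $\varphi$ to the particles of $I_v$ defines $s_v\colon\widehat X\to S^{k-1}$. If $s_v(x)=o$, then by (\ref{pole}) there are $k-1$ particles of $I_v$ over $v$, so no runner lies over $v$. Hence $(\psi_v,s_v)$ maps $\widehat X$ to $Z_v$ for $v\in V$. We claim that
\begin{equation}\label{homotopies}
\theta\simeq\psi\widehat f,\qquad\theta_v\simeq(\psi_v,s_v)\widehat f\quad(v\in V),\qquad\theta_v=s_v\widehat f\quad(v\in V').
\end{equation}

The last identity is clear. If the $i$-th coordinate of $\psi\widehat f(y,t)$ differs from $y_i$, then both lie in an arc $C_i\cap B_w$. Moving linearly in these arcs gives the first homotopy. Its projection to $P_v$ stays in $O_v$ when $y\in K_v$. Next, $s_v\widehat f(y,t)$ and $\varphi g_v(t_v)$ agree when $y\in K_v$. When $t_v\in\partial D$, both lie in $S^{k-1}-\{o\}\cong\mathbb{R}^{k-1}$, by (\ref{pole}), Lemma \ref{insertion}(b) and the inequality $k-1\geq2$. There we join them by straight lines. These two deformations together give the second homotopy, and it takes place in $Z_v$.

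Now suppose that $f'u$ is null-homotopic. Then $\widehat fu$ is homotopic to a map into a fiber of the covering, which is discrete. The lemma follows from (\ref{homotopies}), since the targets are path-connected.
\end{proof}

In particular, $\beta$ is $f'$-weighted on $E$, and so is the fundamental class of each factor $D/\partial D$. This accounts for $d+|V'|$ classes. Each $v\in V$ contributes one more, of Hopf invariant type.

Let $\mathcal{P}$ be the space of paths in $S^{k-1}$ starting at $\varphi(\mathbf{p}_v)$, and let $\Omega\subseteq\mathcal{P}$ consist of those not ending at $o$. Thus $\Omega\simeq\Omega S^{k-1}$. Let $\eta$ generate $H^{k-2}(\Omega;\mathbb{Q})$. Pulling the path fibration back to $Z_v$ gives a fibration $\widetilde Z_v\to Z_v$, whose total space is the union of two open sets:
$$\widetilde Z_v=(O_v\times\mathcal{P})\cup(P_v\times\Omega).$$
By excision, $\beta_v\times\eta$ defines a class
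$$\widetilde\gamma_v\in H^{k-1}(\widetilde Z_v,O_v\times\mathcal{P};\aug_v)\cong H^{k-1}((P_v,O_v)\times\Omega;\aug_v).$$
Lift $\varphi g_v\colon D\to S^{k-1}$ to a map $\lambda_v\colon D\to\mathcal{P}$. Since $\varphi g_v$ has degree one, the restriction of $\lambda_v$ to $\partial D$ generates $\pi_{k-2}(\Omega)$. So $\lambda_v^*\eta$ is non-zero on $\partial D$. The map
$$\widetilde\theta_v\colon E\longrightarrow\widetilde Z_v,\qquad\widetilde\theta_v(y,t)=(y_v,\lambda_v(t_v)),$$
lifts $\theta_v$ and sends the part of $E$ over $K_v$ into $O_v\times\mathcal{P}$. Let $\gamma_v\in H^{k-1}(E;\aug_v)$ be the absolute class determined by $\widetilde\theta_v^*\widetilde\gamma_v$.

\begin{lemma}
The class $\gamma_v$ is $f'$-weighted.
\end{lemma}
\begin{proof}
Suppose $f'u$ is null-homotopic. By Lemma \ref{factoring}, $\theta_vu$ is homotopic to a constant map, which we may take to have its value in $O_v\times S^{k-1}$. Lifting the homotopy deforms $\widetilde\theta_vu$ into $O_v\times\mathcal{P}$. Hence $u^*\gamma_v=0$.
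\end{proof}

We now have $d+|V'|+|V|=c$ weighted classes. The classes $\beta$ and $\gamma_v$ are pulled back from $E_0$. By the K\"unneth formula, the next result completes the proof of Theorem \ref{test}, and with it that of Theorem \ref{main}.

\begin{proposition}
The product $\beta^d\prod_{v\in V}\gamma_v$ is non-zero in $H^*(E_0;M)$.
\end{proposition}
\begin{proof}
Let $\partial E_0$ be the part of $E_0$ lying over $\partial K$. The product is the image of the relative class
$$\xi=\beta^d\prod_{v\in V}\widetilde\theta_v^*\widetilde\gamma_v\in H^*(E_0,\partial E_0;M).$$
By excision, this group is $H^*((K,\partial K)\times(\partial D)^V;M)$. On $K\times(\partial D)^V$, the map $\widetilde\theta_v$ takes values in $P_v\times\Omega$ and pulls $\widetilde\gamma_v$ back to $\beta_v\times\lambda_v^*\eta$. So $\xi$ corresponds to a non-zero multiple of the cross product of $\zeta$ with the top class of $(\partial D)^V$. By (\ref{onK}), $\xi\neq0$. It remains to see that $\xi$ survives in absolute cohomology, for which we use the splitting familiar from moment-angle complexes \cite{BP}.

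Give $D$ three cells: a point, a $(k-2)$-cell $e$ completing $\partial D$, and a top cell, also written $D$. The cellular boundary of $e$ is zero, and that of $D$ is $e$. Since $M$ is pulled back from $K$, the cellular cochains of $E_0$ have a direct summand $\mathcal{C}$ given by the cells none of whose $D$-coordinates is the point. These are the cells
$$\sigma\times D^W\times e^{V-W},\qquad\text{with}\quad W\subseteq W(\sigma):=\{v\in V\colon\sigma\subseteq K_v\},$$
where $\sigma$ is a simplex of $K$. Let $\mathcal{C}'\subseteq\mathcal{C}$ be the subcomplex of cochains vanishing on $\partial E_0$. It is given by the cells with $W(\sigma)=\varnothing$. It is a shifted copy of $C^*(K,\partial K;M)$, and $\xi$ is a non-zero class in its cohomology.

Filter $\mathcal{C}/\mathcal{C}'$ by the dimension of $\sigma$. In the associated graded complex, a simplex $\sigma$ contributes a fiber of $M$ tensored with $|W(\sigma)|\geq1$ copies of the acyclic complex on $e$ and $D$. So $\mathcal{C}/\mathcal{C}'$ is acyclic, and $H^*(\mathcal{C}')\cong H^*(\mathcal{C})$ injects into $H^*(E_0;M)$.
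\end{proof}

\section{Trees}

In this last section $G$ is a tree and $X=\F^k(G,n)$. The remaining ingredient for Theorem \ref{trees} is the following estimate.

\begin{proposition}\label{treebounds}
The space $X$ is $(k-2)$-connected and has homotopy dimension at most $(k-1)\lfloor n/k\rfloor$.
\end{proposition}
\begin{proof}
Every map to $X$ is unwound. By Theorem \ref{contraction}, the connectivity assertion follows if each map $f\colon S^j\to X$ with $j\leq k-2$ is homotopic to a sparse one. We may assume that $f$ is piecewise linear.

Choose a preferred leg at each branch vertex $v$. For small $\varepsilon\geq0$, let $\chi_\varepsilon\colon G\to G$ be the identity outside the $2\varepsilon$-balls around the branch vertices, and let it act as follows on a point at distance $s\leq2\varepsilon$ from $v$. On the preferred leg, the point moves to distance $\varepsilon+s/2$. On any other leg, it moves to distance $2(s-\varepsilon)$ on the same leg if $s\geq\varepsilon$, and to distance $\varepsilon-s$ on the preferred leg if $s\leq\varepsilon$. Only points at distance exactly $\varepsilon$ from $v$ are sent to $v$.

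For small $\varepsilon_1,\ldots,\varepsilon_n$, the map $(\chi_{\varepsilon_1}f_1,\ldots,\chi_{\varepsilon_n}f_n)$ is homotopic to $f$ in $X$. For each $v$ and each set $S$ of $k-1$ labels, the piecewise linear map $(\dist(f_i,v))_{i\in S}\colon S^j\to\mathbb{R}^{k-1}$ has nowhere dense image. So a generic choice of the $\varepsilon_i$ gives a sparse map.

For the dimension, work over an arbitrary field, and apply Lemma \ref{lattice} with $P=G^n$ and $A_\pi=\Delta_\pi$. Suppose $\widetilde H^i(X)\neq0$. As $P$ is contractible, we get $\pi$ and $s$ with
$$H^{i+s}_{\Delta_\pi}(P)\neq0\qquad\text{and}\qquad\widetilde H_{s-2}(\hat0,\pi)\neq0.$$
The singletons of $\pi$ contribute contractible factors to $(P,P-\Delta_\pi)$. Hence $i+s\leq\sum|I|$, where the sum runs over the blocks of $\pi$.

Bj\"orner and Welker \cite{BW} proved that the proper part of $\Pi_{I,k}$ is homotopy equivalent to a wedge of spheres of dimensions $|I|-3-t(k-2)$, with $1\leq t\leq\lfloor|I|/k\rfloor$. The interval $[\hat0,\pi]$ is the product of the lattices $\Pi_{I,k}$, and the proper part of a product of two lattices is the suspension of the join of their proper parts. Therefore $s\geq\sum\big(|I|-1-(k-2)\lfloor|I|/k\rfloor\big)$, and
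$$i\leq\sum\big(1+(k-2)\lfloor|I|/k\rfloor\big)\leq(k-1)\lfloor n/k\rfloor.$$
This holds over every field, and $X$ is a simply connected space with the homotopy type of a finite complex. So the same bound holds for its homotopy dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Put $\nu=\min\{m,\lfloor n/k\rfloor\}$. Proposition \ref{treebounds} and the dimension-connectivity bound \cite{CLOT} give $\cat(X)\leq\lfloor n/k\rfloor$, and Theorem \ref{main} gives $\cat(X)\leq m$. Hence $\TC_r(X)\leq r\nu$.

Let $g'$ and $\varphi'$ be obtained from the star sphere $g$ and the map $\varphi$ by interchanging the first two labels. Then $\varphi'g'$ has degree $\pm1$. Since $\varphi_1\ell_2\leq0$, the maps $\varphi g'$ and $\varphi'g$ are not surjective, so they have degree zero.

Choose disjoint tripods at $\nu$ branch vertices, assign $k$ labels to each, and fix the remaining particles at distinct points elsewhere. Products of star spheres give two maps $\mathbf{g},\mathbf{g}'\colon(S^{k-1})^\nu\to X$. The maps $\varphi$ and $\varphi'$ give classes $u_v,u'_v\in H^{k-1}(X;\mathbb{Q})$ for each chosen vertex $v$. Both $\mathbf{g}^*u_v$ and $(\mathbf{g}')^*u'_v$ generate the top cohomology of the sphere indexed by $v$, while $\mathbf{g}^*u'_v=(\mathbf{g}')^*u_v=0$. So $\prod u_v\neq0$, which gives $\cat(X)\geq\nu$.

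For $r\geq2$, consider the $r\nu$ classes
$$\pr_1^*u'_v-\pr_2^*u'_v\qquad\text{and}\qquad\pr_j^*u_v-\pr_1^*u_v\quad(2\leq j\leq r)$$
on $X^r$. They vanish on every open set on which the projections are homotopic. Under $\mathbf{g}'\times\mathbf{g}\times\cdots\times\mathbf{g}$, they pull back to the generators of the $r\nu$ sphere factors, so their product is non-zero. Hence $\TC_r(X)\geq r\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D.~thesis, University of California, Berkeley, 2000.

\bibitem{AGH} J.~Aguilar-Guzm\'an, J.~Gonz\'alez and T.~Hoekstra-Mendoza, Farley--Sabalka's Morse-theory model and the higher topological complexity of ordered configuration spaces on trees, \emph{Discrete Comput. Geom.} 67 (2022), 258--286.

\bibitem{AG} O.~Alvarado-Gardu\~no and J.~Gonz\'alez, Abrams' stabilization theorem for no-$k$-equal configuration spaces on graphs, arXiv:2407.07854.

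\bibitem{BGRT} I.~Basabe, J.~Gonz\'alez, Y.~Rudyak and D.~Tamaki, Higher topological complexity and its symmetrization, \emph{Algebr. Geom. Topol.} 14 (2014), 2103--2124.

\bibitem{Be} I.~Berstein, On the Lusternik--Schnirelmann category of Grassmannians, \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 129--134.

\bibitem{BW} A.~Bj\"orner and V.~Welker, The homology of ``$k$-equal'' manifolds and related partition lattices, \emph{Adv. Math.} 110 (1995), 277--313.

\bibitem{BP} V.~Buchstaber and T.~Panov, \emph{Toric topology}, American Mathematical Society, 2015.

\bibitem{Ch} S.~Chettih, \emph{Dancing in the stars: topology of non-$k$-equal configuration spaces of graphs}, Ph.D.~thesis, University of Oregon, 2016.

\bibitem{CLOT} O.~Cornea, G.~Lupton, J.~Oprea and D.~Tanr\'e, \emph{Lusternik--Schnirelmann category}, American Mathematical Society, 2003.

\bibitem{FH} E.~Fadell and S.~Husseini, Category weight and Steenrod operations, \emph{Bol. Soc. Mat. Mexicana} 37 (1992), 151--161.

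\bibitem{Fa03} M.~Farber, Topological complexity of motion planning, \emph{Discrete Comput. Geom.} 29 (2003), 211--221.

\bibitem{Fa05} M.~Farber, Collision free motion planning on graphs, in \emph{Algorithmic Foundations of Robotics VI}, Springer, 2005, 123--138.

\bibitem{GL} J.~Gonz\'alez and J.~L.~Le\'on-Medina, On Lusternik--Schnirelmann category and topological complexity of no $k$-equal manifolds, arXiv:2007.08704.

\bibitem{GLR} J.~Gonz\'alez, J.~L.~Le\'on-Medina and C.~Roque, Linear motion planning with controlled collisions and pure planar braids, arXiv:1902.06190.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{Ka} R.~Karp, Reducibility among combinatorial problems, in \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{Kn} B.~Knudsen, The topological complexity of pure graph braid groups is stably maximal, \emph{Forum Math. Sigma} 10 (2022), arXiv:2206.06268.

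\bibitem{LR} D.~L\"utgehetmann and D.~Recio-Mitter, Topological complexity of configuration spaces of fully articulated graphs and banana graphs, arXiv:1806.00659.

\bibitem{Mu} J.~Munkres, \emph{Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem{Ru99} Y.~Rudyak, On category weight and its applications, \emph{Topology} 38 (1999), 37--55.

\bibitem{Ru10} Y.~Rudyak, On higher analogs of topological complexity, \emph{Topology Appl.} 157 (2010), 916--920.

\bibitem{Sw} J.~\'Swi\k{a}tkowski, Estimates for homological dimension of configuration spaces of graphs, \emph{Colloq. Math.} 89 (2001), 69--79.

\bibitem{ZZ} G.~Ziegler and R.~\v{Z}ivaljevi\'c, Homotopy types of subspace arrangements via diagrams of spaces, \emph{Math. Ann.} 295 (1993), 527--548.

\end{thebibliography}

\end{document}
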